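\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{corollary}[defi]{Corollary}
\renewenvironment{proof}{\noindent\textbf{Proof: }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Optimal Rate in the Sharp Interface Limit for the Cahn-Larch\'e System with Phase-Dependent Coefficients}
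\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that solutions of the Cahn-Larch\'e system converge to a given smooth solution of the Hele-Shaw problem with elasticity whenever their initial values and initial energies converge. This holds in every dimension, for concentration-dependent elastic moduli and mobility, and for nonlinear stress-strain laws. Uniformly in time, the $L^1$-error is at most a constant times the sum of the interface thickness, the initial $L^1$-error and the initial excess of energy. The resulting rate is optimal, convergence persists when particles vanish, and boundedness of the initial energies is not sufficient. The proof is by duality and needs neither asymptotic expansions nor spectral estimates.
\end{abstract}
{\small\noindent
{\bf Mathematics Subject Classification (2020):} Primary: 74N15; Secondary: 35B25, 35K55, 35Q74, 35R35.\\
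{\bf Key words:} Sharp interface limit, Cahn-Hilliard equation, inhomogeneous elasticity, Mullins-Sekerka problem, rate of convergence, duality method}

\section{Introduction}

This paper is concerned with the limit $\e\searrow0$ in the Cahn-Larch\'e system
\begin{align}
\partial_t c^\e&=\Div\big(m(c^\e)\nabla\mu^\e\big)&&\text{in }\Omega\times(0,T),\label{CL1}\\
\mu^\e&=\e^{-1}f(c^\e)-\e\Delta c^\e+W_{,c}(c^\e,\cE(\bu^\e))&&\text{in }\Omega\times(0,T),\label{CL2}\\
\Div\cS^\e&=0,\quad \cS^\e=W_{,\cE}(c^\e,\cE(\bu^\e))&&\text{in }\Omega\times(0,T),\label{CL3}\\
\partial_nc^\e&=\partial_n\mu^\e=0,\quad\bu^\e=0&&\text{on }\partial\Omega\times(0,T),\label{CL4}
\end{align}
with initial value $c^\e_0$. Here $\Omega\subset\R^d$, $d\ge2$, is a smooth bounded domain with outer normal $n$.

The model goes back to Larch\'e and Cahn \cite{LC}. It describes an alloy which separates into two phases with different lattices. The unknowns are the concentration difference $c^\e$, the chemical potential $\mu^\e$ and the displacement $\bu^\e$, whose symmetric gradient is denoted by $\cE(\bu^\e)$. The mobility $m$ is positive, and $f=F'$ for a potential $F$ with wells at $\pm1$. The system dissipates the energy
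\[
E^\e(t)=\int_\Omega e^\e+W(c^\e,\cE(\bu^\e))\,dx,\qquad e^\e=\frac\e2|\nabla c^\e|^2+\frac1\e F(c^\e).
\]
The main example of an elastic energy density is
\begin{equation}\label{Wex}
W(c,\cE)=\tfrac12\big(\cE-\cE^\star(c)\big):\cC(c)\big(\cE-\cE^\star(c)\big).
\end{equation}
In general the two phases have different moduli, so that $\cC$ depends on $c$. For the existence theory see Garcke \cite{Ga}.

Formal expansions, cf.\ \cite{Leo}, predict that $c^\e$ tends to a function $c$ with values $\pm1$ in two sets $\Omega^\pm(t)$, whose interface $\Gamma(t)$ evolves by the modified Hele-Shaw (or Mullins-Sekerka) problem
\begin{align}
\Delta\mu&=0,\quad\Div\cS=0&&\text{in }\Omega^\pm(t),\label{HS1}\\
V&=-\tfrac12[m(c)\partial_\nu\mu]&&\text{on }\Gamma(t),\label{HS2}\\
\mu&=\sigma\kappa+\tfrac12\nu\cdot[\cP]\nu&&\text{on }\Gamma(t),\label{HS3}\\
[\cS\nu]&=[\bu]=0,\quad[\mu]=0&&\text{on }\Gamma(t),\label{HS4}\\
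\partial_n\mu&=0,\quad\bu=0&&\text{on }\partial\Omega.\label{HS5}
\end{align}
Here $\cS=W_{,\cE}(c,\cE(\bu))$ is the stress, $\cP=W(c,\cE(\bu))\Id-(\nabla\bu)^T\cS$ is the Eshelby tensor, and $\sigma=\frac12\int_{-1}^1\sqrt{2F}$. The normal $\nu$ points into $\Omega^+(t)$, $V$ is the velocity in this direction, $\kappa=-\Div_\Gamma\nu$, and $[\,\cdot\,]$ is the trace from $\Omega^+$ minus the trace from $\Omega^-$. The energy of the limit problem is $E(t)=2\sigma|\Gamma(t)|+\int_\Omega W(c,\cE(\bu))$.

Two classical approaches to this limit were first developed without elasticity. Chen \cite{Chen} obtained varifold solutions as limits of subsequences, for all times but without a rate. Garcke and Kwak \cite{GK} carried this over to the Cahn-Larch\'e system. Alikakos, Bates and Chen \cite{ABC} proved convergence to a smooth solution by matched asymptotic expansions and a spectral estimate. Their method was applied to \eqref{CL1}--\eqref{CL4} by Abels and Schaubeck \cite{AS}, for $m=1$, a constant tensor $\cC$ and a linear function $\cE^\star$. The main theorem of \cite{AS} asserts that \emph{there exists} a family of initial values for which the solutions converge, in uniform norms. This family is given by an expansion of high order.

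For general initial values and smooth limits, we know of results only without elasticity. Le \cite{Le} gave a conditional convergence proof. Fischer, Hensel, Laux and Simon \cite{FHLS} proved weak-strong uniqueness for the limit problem if $d=2,3$. The work closest to ours is that of Dong \cite{Dong}. For the Cahn-Hilliard equation with $m=1$ and quartic $F$, Dong bounds the $L^1$-error in every dimension by $\e$ plus the initial errors in $L^1$ and in energy.

We prove such a bound for the Cahn-Larch\'e system, with general $F$, $m$ and $W$. Theorem~\ref{main} states that, as long as the limit problem has a smooth solution,
\begin{multline}\label{intro}
\sup_{0\le t\le T}\Big(\|c^\e-c\|_{L^1}+\|\bu^\e-\bu\|_{L^1}+\|\bu^\e-\bu\|_{H^1}^2\Big)+\int_0^T\|\mu^\e-\mu\|_{H^1}^2\,dt\\
\le C\Big(\e+\|c_0^\e-c(0)\|_{L^1}+\big(E^\e(0)-E(0)\big)_+\Big)
\end{multline}
whenever the right-hand side is small. The norms are weaker than those in \cite{AS}, but no structure of the initial values is required. For the standard transition profile the right-hand side is $\mathcal O(\e)$, and this order cannot be improved. Since \eqref{intro} is a stability estimate, it can be restarted. This gives convergence beyond times at which particles vanish. We also show that convergence can fail if the initial energies are merely bounded.

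We use two known ideas. The first is the calibrated surface energy of Fischer, Laux and Simon \cite{FLS}. The second is to estimate an $L^1$-distance by testing with solutions of a backward equation of third order. Otto, Schubert and Westdickenberg \cite{OSW} used such a duality argument for the Mullins-Sekerka problem, and Dong \cite{Dong} used it for the Cahn-Hilliard equation, with harmonic extensions as test functions, as we do. Estimates similar to Lemma~\ref{coerc} and to the first two steps in the proof of Proposition~\ref{L1} can also be found in \cite{Dong}.

In \cite{Dong} the duality argument comes after a differential inequality for a relative entropy, which is quadratic in the displacement of the interface. An extension of this inequality to elasticity would call for a second-order expansion of the elastic energy with respect to rough perturbations of its coefficients. Our point is that no such inequality is needed. We regard the $L^1$-distance, the excess of surface energy and the squared gradients of $\mu^\e-\mu$ and $\bu^\e-\bu$ as quantities of the same order, and we estimate them simultaneously. The key is Proposition~\ref{GT}, which linearizes the Gibbs-Thomson law with an error involving fewer than two derivatives of the test function. The backward equation turns this error into an integrable singularity in time. Elasticity then enters only through a Lipschitz estimate in $L^1$.

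The article is organized as follows. Section~\ref{secpre} contains the assumptions, the notion of solution and some linear estimates. In Section~\ref{secfix} we compare the diffuse and the sharp solution at a fixed time, and in Section~\ref{secevo} we follow their difference in time. The main theorem, its extension and its sharpness are proved in Section~\ref{secmain}.

\section{Preliminaries}\label{secpre}

\subsection{Notation and Basic Assumptions}

We write $(\nabla\bu)_{ij}=\partial_ju_i$ and regard $W=W(s,A)$ as a function of $A\in\R^{d\times d}$ which depends only on $\operatorname{sym}A$. We assume that for some $\lambda>0$ the following holds.
\begin{enumerate}
\item[(A1)] $F\in C^1(\R)$, $F(\pm1)=0$ and $F(s)\ge\lambda(|s|-1)^2$.
\item[(A2)] $m$ is Lipschitz continuous and $\lambda\le m\le\lambda^{-1}$.
\item[(A3)] $W\ge0$ is smooth, $\lambda|\operatorname{sym}B|^2\le B:W_{,AA}B\le\lambda^{-1}|B|^2$ for all $B\in\R^{d\times d}$, and
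\[
W+|W_{,A}|^2+(1+|s|)|W_{,s}|\le\lambda^{-1}(1+s^2+|A|^2).
\]
\end{enumerate}
The density \eqref{Wex} satisfies (A3) if $\cC$ and $\cE^\star$ are smooth, $\cC$ has the usual symmetries and is positive definite on symmetric matrices, $\cC'$ has compact support, and $(\cE^\star)'$ is bounded. The choice $W=\frac12|\cE|^2$ gives $\bu^\e=0$ and the Cahn-Hilliard equation.

We fix a \emph{smooth solution} of \eqref{HS1}--\eqref{HS5} on $[0,T]$. This means that $\Gamma(t)\subset\Omega$ is a smoothly evolving, non-empty, compact hypersurface without boundary, possibly disconnected. It is the boundary in $\Omega$ of both phases $\Omega^\pm(t)$, and $\mu$, $\bu$ are smooth in $(x,t)$ up to the boundary of each phase. For the existence of classical solutions with constant $\cC$ see \cite{St}. Constants $C$ depend only on this solution and on $\Omega,T,F,m,W$. We usually omit the time variable and the measures in integrals. We write $\|\cdot\|_p$ for $L^p$-norms and $\Omega_T=\Omega\times(0,T)$.

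Integration by parts in the two phases and \eqref{HS3} give
\begin{equation}\label{sharpGT}
\int_\Omega\cP:\nabla X-2\sigma\int_\Gamma\kappa g=\int_\Omega c\,\Div(\mu X)
\end{equation}
for all $X\in C_c^1(\Omega)^d$ with $X=g\nu$ on $\Gamma$. Since $[\partial_t\bu]=-V[\partial_\nu\bu]$, we also have
\begin{equation}\label{sharpE}
E'(t)=-\int_\Gamma\big(2\sigma\kappa+\nu\cdot[\cP]\nu\big)V=-2\int_\Gamma\mu V=-\int_\Omega m(c)|\nabla\mu|^2.
\end{equation}

Let $r$ be the signed distance to $\Gamma$, positive in $\Omega^+$. We fix $\ell>0$ such that, for all $t$, the closed $3\ell$-neighborhood of $\Gamma(t)$ is a tubular neighborhood contained in $\Omega$. There we set
\[
N=\nabla r,\qquad\partial_r=N\cdot\nabla,\qquad\nabla'=\nabla-N\partial_r,\qquad\Delta'=\Div\nabla'.
\]
Thus $\Delta'$ is the Laplace-Beltrami operator of the level sets of $r$. For a function $g$ on $\Gamma$, $\tilde g$ is its extension with $\partial_r\tilde g=0$. We set $U=\{|r|<2\ell\}$ and $\omega=\min(|r|,\ell)$. We fix a smooth cut-off function $\eta=\eta(r)$ with compact support in $U$ and $\eta=1$ for $|r|\le\ell$. Finally,
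\[
\alpha=\tfrac34,\qquad\|g\|_*=\|g\|_{C^{1,\alpha}(\Gamma)}.
\]

\subsection{Weak Solutions}

Let $\cT^\e=e^\e\Id-\e\nabla c^\e\otimes\nabla c^\e$ and $\cP^\e=W(c^\e,\nabla\bu^\e)\Id-(\nabla\bu^\e)^T\cS^\e$. For classical solutions, \eqref{CL2} and \eqref{CL3} imply $\Div(\cT^\e+\cP^\e)=\mu^\e\nabla c^\e$. As in \cite{Chen,GK}, we use \eqref{CL2} in this form.

\begin{defi}\label{adm}
An \emph{admissible solution} with initial value $c_0^\e$ and energy bound $E_0^\e\in\R$ consists of $c^\e\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$, $\mu^\e\in L^2(0,T;H^1)$ and $\bu^\e\in C([0,T];H_0^1)$ with the following properties. We have $c^\e(0)=c_0^\e$, and \eqref{CL3} holds weakly at every time. For all $\tau\in[0,T]$ and all Lipschitz functions $\phi$,
\begin{gather}
\Big[\int_\Omega c^\e\phi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega c^\e\partial_t\phi-m(c^\e)\nabla\mu^\e\cdot\nabla\phi,\label{cons}\\
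E^\e(\tau)+\int_0^\tau\!\!\int_\Omega m(c^\e)|\nabla\mu^\e|^2\le E_0^\e.\label{enin}
\end{gather}
For almost all $t$ and all $X\in C_c^1(\Omega)^d$,
\begin{equation}\label{noether}
\int_\Omega(\cT^\e+\cP^\e):\nabla X=\int_\Omega c^\e\Div(\mu^\e X).
\end{equation}
\end{defi}

Usually $E_0^\e=E^\e(0)$. The freedom in $E_0^\e$ will allow us to restart at a later time. By \eqref{HS2}, the pair $(c,\mu)$ also satisfies \eqref{cons}. Classical solutions are admissible, and a standard construction provides admissible solutions in general.

\begin{proposition}\label{exist}
Assume in addition that, for some $p\ge2$, the quotient $sf(s)/|s|^p$ lies between two positive constants for large $|s|$. Then for every $c_0^\e\in H^1\cap L^p$ there is an admissible solution with $E_0^\e=E^\e(0)$ which also satisfies, for almost all $t$,
\begin{equation}\label{outer}
\int_\Omega\mu^\e\zeta=\int_\Omega\e\nabla c^\e\cdot\nabla\zeta+\big(\e^{-1}f(c^\e)+W_{,c}(c^\e,\nabla\bu^\e)\big)\zeta\qquad\forall\,\zeta\in H^1\cap L^\infty.
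\end{equation}
\end{proposition}

\begin{proof}
In this proof we drop the index $\e$. For $c\in L^2$ let $\bu[c]\in H^1_0$ minimize the elastic energy. By (A3) and Korn's inequality,
\[
\|\bu[c']-\bu[c]\|_{H^1}\le C\|W_{,A}(c',\nabla\bu[c])-W_{,A}(c,\nabla\bu[c])\|_2 ,
\]
so that $c\mapsto\bu[c]$ is continuous from $L^2$ to $H^1_0$. Let $I(c)$ be the total energy of $(c,\bu[c])$.

Fix a time step $h$. Given $c_{k-1}$, let $m_k=m(c_{k-1})$ and let $|\cdot|_k$ be the norm dual to $(\int m_k|\nabla\cdot|^2)^{1/2}$. For $0<s\le h$ choose a minimizer $c^s$ of $I(c)+\frac1{2s}|c-c_{k-1}|_k^2$ with the mean value of $c_{k-1}$, and put $c_k=c^h$. There is $\mu^s\in H^1$ with $c^s-c_{k-1}=s\Div(m_k\nabla\mu^s)$ such that \eqref{outer} holds. Composing $c^s$ and $\bu[c^s]$ with $\mathrm{id}+\theta X$, restoring the mean value by an additive constant, and differentiating at $\theta=0$ gives \eqref{noether}. De Giorgi's identity \cite[Theorem 3.1.4]{AGS} reads
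\begin{equation}\label{DG}
I(c_k)+\frac h2\int_\Omega m_k|\nabla\mu^h|^2+\frac12\int_0^h\!\!\int_\Omega m_k|\nabla\mu^s|^2\,ds=I(c_{k-1}).
\end{equation}
At time $(k-1)h+s$ set $(c_h,\mu_h)=(c^h,\mu^h)$ and $(\hat c_h,\hat\mu_h)=(c^s,\mu^s)$. The mean values of $\mu_h$ and $\hat\mu_h$ are bounded by \eqref{outer} with $\zeta=1$. By \eqref{DG} and the Arzel\`a-Ascoli theorem, along a subsequence $c_h$ and $\hat c_h$ converge in $L^2$, uniformly in time, to the same limit $c$, and $\mu_h\rightharpoonup\mu$ in $L^2(0,T;H^1)$. The displacements converge strongly in $H^1$. Hence \eqref{CL3}, \eqref{cons} and \eqref{outer} hold in the limit. For almost all $t$, \eqref{outer} shows that $\mu(t)$ is the only possible weak limit point of $\hat\mu_h(t)$ in $H^1$. Therefore \eqref{DG}, lower semicontinuity and Fatou's lemma yield \eqref{enin}.

Finally, by truncation we may test \eqref{outer} for $c_h$ with $c_h$, and \eqref{outer} for $c$ with $c$. By (A3) the integrals of $(\mu_h-W_{,c})c_h$ converge, so that
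\[
\int_{\Omega_T}\e|\nabla c_h|^2+\e^{-1}f(c_h)c_h\to\int_{\Omega_T}\e|\nabla c|^2+\e^{-1}f(c)c .
\]
Both summands are lower semicontinuous, so each of them converges. Thus $c_h\to c$ strongly in $L^2(0,T;H^1)\cap L^p(\Omega_T)$, and \eqref{noether} passes to the limit.
\end{proof}

\subsection{Linear Estimates}

For $g\in C^\infty(\Gamma)$ let $\cH g$ be harmonic in $\Omega^\pm$, with $\cH g=g$ on $\Gamma$ and $\partial_n\cH g=0$ on $\partial\Omega$. We set $\cN g=-[m(c)\partial_\nu\cH g]$ and $\Lambda=(1-\Delta_\Gamma)^{1/2}$. Green's formula gives
\begin{equation}\label{green}
\int_\Omega m(c)\nabla\zeta\cdot\nabla\cH g=\int_\Gamma\zeta\,\cN g\qquad\forall\,\zeta\in H^1(\Omega).
\end{equation}
We use the following known facts, in which $0<\gamma<1$. The constants are uniform in $t$, because after a transformation to a fixed configuration all coefficients depend smoothly on $t\in[0,T]$.
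\begin{enumerate}
\item[(L1)] We have $\|\cH g\|_\infty\le\|g\|_\infty$, and $\|\cH g\|_{C^{k,\gamma}(\overline{\Omega^\pm})}\le C_{k,\gamma}\|g\|_{C^{k,\gamma}(\Gamma)}$ for $k\ge1$, see \cite{GiT}.
\item[(L2)] $\cN-(m(1)+m(-1))\Lambda$ is a classical pseudodifferential operator of order zero, and is therefore bounded on $C^{2,\alpha}(\Gamma)$, see \cite[Chapters 7, 12, 13]{Ta}.
\item[(L3)] For $0\le\theta<4$ and $s>0$ we have $\|e^{-s\Lambda^4}g\|_{C^\theta(\Gamma)}\le C_\theta s^{-\theta/4}\|g\|_\infty$, where $C^\theta$ is the H\"older space of order $\theta$. For $s\le1$ this follows from the bounds on fundamental solutions of parabolic differential equations \cite[Chapter 9]{Fr}. It extends to $s>1$ since $\Lambda\ge1$.
\item[(L4)] Let $\mathbb A=W_{,AA}(c,\nabla\bu)$, and let $\bz\in H_0^1(\Omega)^d$ be the weak solution of $\Div(\mathbb A\nabla\bz)=\Div H$. Then $\|\nabla\bz\|_\infty\le C_\gamma\sum_\pm\|H\|_{C^{0,\gamma}(\overline{\Omega^\pm})}$. Away from $\partial\Omega$ this is contained in \cite[Theorem 1.1]{LN}. Near $\partial\Omega$ it is the Schauder estimate for elliptic systems \cite{GM}.
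\end{enumerate}

The next lemma shows that $\cH$ almost commutes with the tangential Laplacian.

\begin{lemma}\label{comm}
Let $g\in C^\infty(\Gamma)$ and $G=\cH g$. Then $\eta\nabla'G$ is Lipschitz continuous, and
\begin{align}
\|\eta\nabla'G\|_{H^1(\Omega)}&\le C\|g\|_*,\label{H1}\\
|G-\tilde g|+|\nabla'(G-\tilde g)|&\le C\omega^\alpha\|g\|_*&&\text{in }U,\label{Gg}\\
|\cH\Delta_\Gamma g-\eta\Delta'G|&\le C\omega^\alpha\|g\|_*&&\text{in }\Omega.\label{commest}
\end{align}
\end{lemma}

\begin{proof}
Let $\|g\|_*=1$. The function $G$ is smooth on either side of $\Gamma$, and $\nabla'G=\nabla_\Gamma g$ on $\Gamma$ from both sides. This gives the Lipschitz continuity and, with (L1), also \eqref{Gg}. Interior estimates for $G$ minus an affine function give $|\nabla^jG|\le C\omega^{1+\alpha-j}$ in $U\setminus\Gamma$ for $j=2,3$. Since $\alpha>\frac12$, \eqref{H1} follows.

The function $Y=\cH\Delta_\Gamma g-\eta\Delta'G$ is continuous, vanishes on $\Gamma$ and has zero normal derivative on $\partial\Omega$. In $\Omega^\pm$ we have $\Delta Y=-[\Delta,\eta\Delta']G$. The commutator is of order at most three, so $|\Delta Y|\le C\omega^{\alpha-2}$. Let $b_0$ solve $-\Delta b_0=1$ in $\Omega^\pm$ with the same boundary conditions as $Y$. Then $0\le b_0\le C\omega$. Since
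\[
-\Delta|r|^\alpha=\alpha(1-\alpha)|r|^{\alpha-2}+\mathcal O(|r|^{\alpha-1}),
\]
the function $b=\eta|r|^\alpha+Kb_0$ satisfies $-\Delta b\ge\frac12\alpha(1-\alpha)\omega^{\alpha-2}$ in $\Omega^\pm$ if $K$ is large. The maximum principle yields $|Y|\le Cb\le C\omega^\alpha$.
\end{proof}

We now construct the test functions for the duality argument.

\begin{lemma}\label{test}
Let $0<\tau\le T$ and $\varphi\in C^\infty(\Gamma(\tau))$ with $|\varphi|\le1$. Then there are $\varphi_t\in C^\infty(\Gamma(t))$, $0\le t\le\tau$, with $\varphi_\tau=\varphi$ such that $\phi(\cdot,t)=\cH\varphi_t$ is Lipschitz continuous in $(x,t)$. With $g=\cN\varphi_t$ and $s=\tau-t$ we have
\begin{gather}
\|\phi\|_\infty\le C,\qquad\|\nabla\phi\|_\infty+\|g\|_\infty\le Cs^{-5/12},\qquad\|g\|_*\le Cs^{-11/12},\label{test1}\\
\|\partial_t\phi+\tfrac\sigma2\cH\Delta_\Gamma g\|_\infty\le Cs^{-11/12}.\label{test2}
\end{gather}
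The constant is independent of $\tau$ and $\varphi$.
\end{lemma}

\begin{proof}
We identify $\Gamma(t)$ with $\Gamma(\tau)$ by following the velocity $V\nu$. Let $\Lambda$ be the operator of $\Gamma(\tau)$, and set
\[
\varphi_t=e^{-\gamma_0s\Lambda^3}\varphi,\qquad\gamma_0=\tfrac\sigma2\big(m(1)+m(-1)\big).
\]
Then $\phi$ is continuous, and smooth in $(x,t)$ up to the boundary of each phase. By Bernstein's theorem there are probability measures $\pi_s$ on $(0,\infty)$ with $e^{-sz^{3/4}}=\int e^{-\vartheta z}\,d\pi_s(\vartheta)$ for $z\ge0$. Multiplying by $z^{\theta/4-1}$ and integrating shows that $\int\vartheta^{-\theta/4}\,d\pi_s=C_\theta s^{-\theta/3}$ for $\theta>0$. Taking $z=\Lambda^4$, we obtain from (L3)
\begin{equation}\label{smooth}
\|\varphi_t\|_{C^\theta}\le C_\theta s^{-\theta/3}\qquad\text{for }0\le\theta<4.
\end{equation}
The cases $\theta=0,\frac54,\frac{11}4$ and (L1) give \eqref{test1}.

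Let $\mathcal B_t$ be the operator $\frac\sigma2\Delta_\Gamma\cN$ at time $t$. After a transformation to the configuration at time $\tau$, the Dirichlet problems at the times $t$ and $\tau$ have coefficients which differ by $\mathcal O(s)$ in every $C^k$-norm. The Schauder estimate for the difference of their solutions, and (L2), give
\[
\|(\mathcal B_t-\mathcal B_\tau)\varphi_t\|_\infty\le Cs\|\varphi_t\|_{C^{3,\alpha}},\qquad\|(\mathcal B_\tau+\gamma_0\Lambda^3)\varphi_t\|_\infty\le C\|\varphi_t\|_{C^{2,\alpha}}.
\]
The function in \eqref{test2} is harmonic in each phase and has zero normal derivative on $\partial\Omega$. Its traces on $\Gamma$ are $(\gamma_0\Lambda^3+\mathcal B_t)\varphi_t-V\partial_\nu\phi^\pm$. By \eqref{smooth} they are bounded by $Cs^{-11/12}$, and the maximum principle gives \eqref{test2}.
\end{proof}

\section{Estimates at a Fixed Time}\label{secfix}

In this section and the next, $(c^\e,\mu^\e,\bu^\e)$ is an admissible solution with $\e\le1$ and $E_0^\e\le E(0)+1$. In particular $\int_\Omega e^\e\le C$. We set
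\[
\rho=c^\e-c,\qquad w=\mu^\e-\mu,\qquad\bv=\bu^\e-\bu,\qquad a=\|\rho\|_1.
\]

\subsection{The Excess of Surface Energy}

Let $\beta=\sqrt{2F}$ on $(-1,1)$ and $\beta=0$ elsewhere. Define
\[
\psi(s)=-1+\frac1\sigma\int_{-1}^s\beta,\qquad k(s)=s-\psi(s),\qquad\psi^\e=\psi(c^\e),\qquad\bar\rho=\psi^\e-c.
\]
The function $\psi$ is Lipschitz continuous, $|\psi|\le1$ and $\psi(\pm1)=\pm1$. Together with (A1) this gives
\begin{equation}\label{psi}
\rho=\bar\rho+k(c^\e),\qquad|\bar\rho|\le C|\rho|,\qquad|k|+1-|\psi|\le C\sqrt F.
\end{equation}
Let $\xi=(1-\omega/\ell)N$, extended by zero. Following \cite{FLS}, we consider
\begin{equation}\label{dens}
\mathfrak r=e^\e-\sigma\xi\cdot\nabla\psi^\e=\frac{|\e\nabla c^\e-\beta(c^\e)\xi|^2}{2\e}+\frac{2F(c^\e)-\beta(c^\e)^2|\xi|^2}{2\e}\ge0
\end{equation}
and set
\[
\cR=\int_\Omega\mathfrak r,\qquad D=\e+a+\cR.
\]
Note that $1-|\xi|$ is linear in $|r|$ near $\Gamma$, and that $D\le C$. An integration by parts gives
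\begin{equation}\label{meas}
\int_\Omega\chi e^\e-2\sigma\int_\Gamma\chi=\int_\Omega\chi\mathfrak r-\sigma\int_\Omega\bar\rho\,\Div(\chi\xi)\qquad\forall\,\chi\in C^1(\overline\Omega).
\end{equation}

\begin{lemma}\label{coerc}
We have
\begin{gather}
\int_U|\e\nabla c^\e-\beta(c^\e)N|^2+\int_{\{|c^\e|\ge1\}}F(c^\e)\le C\e\cR,\label{c1}\\
\int_\Omega\omega e^\e+\e\int_U|\nabla'c^\e|^2+\int_U\omega^{1/2}|\nabla'\psi^\e|+\int_{\{|r|<\ell/2\}}(\partial_r\psi^\e)_-\le C\cR,\label{c2}\\
\|\rho\|_2^2\le C(a+\e),\qquad\int_\Omega\sqrt{F(c^\e)}\le C\big(\e+\sqrt{\e\cR}\big).\label{c3}
\end{gather}
Moreover, for $j=k$ and for $j=\sqrt F$ there is a bounded Lipschitz function $K$, depending only on $F$, such that
\begin{equation}\label{split}
j(c^\e)=\e\,\partial_rK(c^\e)+z\quad\text{in }U,\qquad\|z\|_{L^2(U)}\le C\sqrt{\e\cR}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma|\nabla\psi^\e|\le e^\e$, we have $\mathfrak r\ge\omega e^\e/\ell$. Together with \eqref{dens} this gives \eqref{c1}. The tangential part of \eqref{c1} is the bound for $\nabla'c^\e$ in \eqref{c2}. Next,
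\[
\sigma\omega^{1/2}|\nabla'\psi^\e|\le\tfrac\e2|\nabla'c^\e|^2+\e^{-1}\omega F(c^\e),\qquad\mathfrak r\ge\sigma|\xi|(\partial_r\psi^\e)_-,
\]
which completes the proof of \eqref{c2}. We have $\rho^2\le4|\rho|$ where $|c^\e|\le3$, and $\rho^2\le CF(c^\e)$ elsewhere. This gives the first part of \eqref{c3}.

Let $K(0)=0$, $K'=j/\beta$ on $(-1,1)$ and $K'=0$ elsewhere. Then $K'$ is bounded. We have $z=K'(c^\e)(\beta(c^\e)-\e\partial_rc^\e)$ where $|c^\e|<1$, and $z=j(c^\e)$ almost everywhere else. Hence \eqref{split} follows from \eqref{c1}. For $j=\sqrt F$ we obtain
\[
\int_\Omega\eta\sqrt{F(c^\e)}=-\e\int_\Omega K(c^\e)\Div(\eta N)+\int_\Omega\eta z\le C\big(\e+\sqrt{\e\cR}\big).
\]
The integral of $\sqrt{F(c^\e)}$ over $\{\omega=\ell\}$ is at most $C\sqrt{\e\cR}$ by \eqref{c2}.
\end{proof}

\subsection{The Elastic Terms}

Although $\nabla\bv$ is only of order $D^{1/2}$ in $L^2$, averages of the elastic quantities differ by $\mathcal O(D)$.

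\begin{lemma}\label{elast}
We have $\|\bv\|_{H^1}^2\le C(a+\e)$. Let $\Phi$ be smooth with $|\Phi(s,A)|\le C(1+s^2+|A|^2)$, and let $0<\gamma<1$. Then, for all $\chi\in C^{0,\gamma}(\overline\Omega)$,
\begin{equation}\label{el}
\Big|\int_\Omega\chi\big(\Phi(c^\e,\nabla\bu^\e)-\Phi(c,\nabla\bu)\big)\Big|\le C_{\Phi,\gamma}\|\chi\|_{C^{0,\gamma}}(a+\e).
\end{equation}
In particular,
\begin{equation}\label{Ediff}
|E^\e-E-\cR|\le C(a+\e).
\end{equation}
\end{lemma}

\begin{proof}
Both $\cS^\e$ and $\cS$ are weakly divergence free in $\Omega$. Hence (A3) gives
\[
\lambda\|\cE(\bv)\|_2^2\le\int_\Omega\big(W_{,A}(c,\nabla\bu)-W_{,A}(c^\e,\nabla\bu)\big):\nabla\bv\le C\|\rho\|_2\|\nabla\bv\|_2,
\]
where we used that $\nabla\bu$ is bounded. Korn's inequality and \eqref{c3} yield the first claim. Next,
\begin{equation}\label{taylor}
\big|\Phi(c^\e,\nabla\bu^\e)-\Phi(c,\nabla\bu)-\Phi_{,A}(c,\nabla\bu):\nabla\bv\big|\le C_\Phi\big(|\rho|+\rho^2+|\nabla\bv|^2\big).
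\end{equation}
This follows from Taylor's formula where $|\rho|+|\nabla\bv|\le1$, and from the growth of $\Phi$ elsewhere. The integral of the right-hand side is at most $C_\Phi(a+\e)$. It remains to estimate $\int H:\nabla\bv$ for the piecewise H\"older continuous function $H=\chi\Phi_{,A}(c,\nabla\bu)$. With $\bz$ from (L4) and the symmetry of $\mathbb A$,
\[
\int_\Omega H:\nabla\bv=\int_\Omega\nabla\bz:\mathbb A\nabla\bv=-\int_\Omega\nabla\bz:\big(\cS^\e-\cS-\mathbb A\nabla\bv\big).
\]
Now (L4) and \eqref{taylor} for the entries of $W_{,A}$ give \eqref{el}. Finally, \eqref{Ediff} follows from \eqref{el} and \eqref{meas} with $\Phi=W$ and $\chi=1$.
\end{proof}

\subsection{Linearization of the Gibbs-Thomson Law}

The surface energy is expressed by $\psi^\e$, whereas the conserved quantity is $c^\e$. The next lemma connects the two. It is essential that no second derivatives of $g$ appear on its right-hand side.

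\begin{lemma}\label{pair}
For all $g\in C^\infty(\Gamma)$,
\[
\Big|\int_\Omega\rho\,\cH\Delta_\Gamma g+\int_\Omega\eta\,\nabla'\psi^\e\cdot\nabla\tilde g\Big|\le C\|g\|_*D.
\]
\end{lemma}

\begin{proof}
Let $\|g\|_*=1$ and $Z=\eta\nabla'\cH g$. By \eqref{commest} we may replace $\cH\Delta_\Gamma g$ by $\Div Z$, with an error of at most $Ca$. We split $\rho=\bar\rho+k(c^\e)$. Since $Z\cdot N=0$, we have $\int c\Div Z=0$ and
\[
\int_\Omega\bar\rho\,\Div Z=-\int_\Omega\nabla'\psi^\e\cdot Z=-\int_\Omega\eta\,\nabla'\psi^\e\cdot\nabla\tilde g+\mathcal O(\cR).
\]
In the last step we used \eqref{Gg}, \eqref{c2} and $\alpha\ge\frac12$.

For $k(c^\e)$ we use \eqref{split}. By \eqref{H1}, $|\int z\Div Z|\le C\sqrt{\e\cR}$. Let
\[
Z_1=\partial_rZ+Z\Delta r-(\nabla^2r)Z .
\]
Then $N\Div Z-Z_1$ is the divergence of the antisymmetric tensor $N\otimes Z-Z\otimes N$, which has compact support. It is therefore orthogonal to all gradients. Moreover $Z_1\cdot N=0$, and $\|Z_1\|_2\le C$ by \eqref{H1}. Hence \eqref{c2} gives
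\[
\e\Big|\int_\Omega\partial_rK(c^\e)\Div Z\Big|=\e\Big|\int_\Omega\nabla'K(c^\e)\cdot Z_1\Big|\le C\e\|\nabla'c^\e\|_{L^2(U)}\le C\sqrt{\e\cR}.
\]
Since $\sqrt{\e\cR}\le D$, the lemma follows.
\end{proof}

\begin{proposition}\label{GT}
There is $a_0>0$ such that the following holds for almost every time at which $a+\e\le a_0$. We have $\|w\|_{H^1}\le C(\|\nabla w\|_2+D)$, and for all $g\in C^\infty(\Gamma)$
\begin{equation}\label{GTlin}
\Big|\int_\Gamma wg+\frac\sigma2\int_\Omega\rho\,\cH\Delta_\Gamma g\Big|\le C\|g\|_*D+C\|g\|_\infty D^{1/2}\|\nabla w\|_2.
\end{equation}
\end{proposition}

\begin{proof}
We take $X=\eta\tilde gN$ and subtract \eqref{sharpGT} from \eqref{noether}. Since $\int_\Omega c\Div(wX)=-2\int_\Gamma wg$, this gives
\begin{equation}\label{sub}
2\int_\Gamma wg+\int_\Omega\cT^\e:\nabla X+2\sigma\int_\Gamma\kappa g=\int_\Omega\rho\,\Div(\mu^\e X)-\int_\Omega(\cP^\e-\cP):\nabla X.
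\end{equation}
The last integral is $\mathcal O(\|g\|_*D)$ by \eqref{el}. Because $\partial_r\tilde g=0$, we have $|X|+|\Div X|\le C\|g\|_\infty$. As $\mu^\e=\mu+w$ and $\mu$ is Lipschitz continuous,
\[
\Big|\int_\Omega\rho\,\Div(\mu^\e X)\Big|\le C\|g\|_\infty\big(a+\|\rho\|_2\|w\|_{H^1}\big).
\]
A direct computation gives
\begin{align*}
\cT^\e:\nabla X={}&\eta\tilde g\,e^\e\Delta r-\eta\,\e\,\partial_rc^\e\,\nabla'c^\e\cdot\nabla\tilde g\\
&+\tilde g\,\partial_r\eta\,\big(e^\e-\e(\partial_rc^\e)^2\big)-\eta\tilde g\,\e\,\nabla'c^\e\cdot(\nabla^2r)\nabla'c^\e.
\end{align*}
The integral of the second line is $\mathcal O(\|g\|_\infty\cR)$ by \eqref{c2}, since $\omega=\ell$ on the support of $\partial_r\eta$. By \eqref{meas} and $\Delta r=-\kappa$ on $\Gamma$, the integral of the first term is $-2\sigma\int_\Gamma\kappa g+\mathcal O(\|g\|_*D)$. In the second term we replace $\e\partial_rc^\e$ by $\beta(c^\e)$. By \eqref{c1} and \eqref{c2} the error is at most $C\|g\|_*\sqrt{\e\cR}\sqrt{\cR/\e}=C\|g\|_*\cR$. Since $\beta(c^\e)\nabla'c^\e=\sigma\nabla'\psi^\e$, Lemma~\ref{pair} yields
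\[
\int_\Omega\cT^\e:\nabla X+2\sigma\int_\Gamma\kappa g=\sigma\int_\Omega\rho\,\cH\Delta_\Gamma g+\mathcal O(\|g\|_*D).
\]
Inserting these estimates into \eqref{sub} and using \eqref{c3}, we find that the left-hand side of \eqref{GTlin} is at most
\[
C\|g\|_*D+C\|g\|_\infty(a+\e)^{1/2}\|w\|_{H^1}.
\]
We first take $g=1$ and use Poincar\'e's inequality $\|w\|_{H^1}\le C(\|\nabla w\|_2+|\int_\Gamma w|)$. For small $a_0$ this gives the bound for $\|w\|_{H^1}$. Then \eqref{GTlin} follows because $D\le C$.
\end{proof}

\subsection{Control of the Distance by Harmonic Functions}

Let
\[
M=\sup\Big\{\int_\Omega\rho\,\cH\varphi:\ \varphi\in C^\infty(\Gamma),\ |\varphi|\le1\Big\}.
\]

\begin{proposition}\label{L1}
For every $\theta\in(0,1)$ there are $a_\theta>0$ and $C_\theta$ such that $a\le a_\theta$ implies
\[
a\le CM+\theta(a+\cR)+C_\theta\e,
\]
where $C$ does not depend on $\theta$.
\end{proposition}

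\begin{proof}
Let $0<r_0<\ell/2$ and $Q=\e+\sqrt{\e\cR}$. By \eqref{psi} and \eqref{c3},
\begin{equation}\label{Q}
\|\rho-\bar\rho\|_1+\int_\Omega(1-|\psi^\e|)\le CQ.
\end{equation}

\noindent\textbf{Step 1: Away from $\Gamma$.} Where $|\bar\rho|\le1$ we have $|\bar\rho|=1-|\psi^\e|$. The set $\{|\bar\rho|>1\}$ has measure at most $Ca$. Since $\omega$ vanishes on $\Gamma$, the function $\omega\bar\rho$ belongs to $W^{1,1}(\Omega)$, and its norm is at most $C(a+\cR)$ by \eqref{c2}. The inequalities of Sobolev and H\"older give
\begin{equation}\label{far}
\int_{\{|r|\ge r_0\}}|\bar\rho|\le CQ+Cr_0^{-1}a^{1/d}(a+\cR).
\end{equation}

\noindent\textbf{Step 2: Normal lines.} Near $\Gamma$ we use the coordinates $x=y+r\nu(y)$ with $y\in\Gamma$. Set
\[
h(y)=\int_{-r_0}^{r_0}\bar\rho\,dr,\qquad b(y)=\int_{-r_0}^{r_0}(\partial_r\psi^\e)_-\,dr.
\]
Since $\bar\rho\le0$ for $r>0$ and $\bar\rho\ge0$ for $r<0$,
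\[
\int_{-r_0}^{r_0}|\bar\rho|\,dr=|h|+2\min\Big(\int_0^{r_0}|\bar\rho|\,dr,\int_{-r_0}^0|\bar\rho|\,dr\Big).
\]
On almost every line $\psi^\e$ is absolutely continuous. If $\psi^\e\ge0$ at $r=0$, then $\psi^\e\ge-b$ for $0<r<r_0$, and so $|\bar\rho|=1-\psi^\e\le1-|\psi^\e|+2b$ there. If $\psi^\e<0$ at $r=0$, the same bound for $|\bar\rho|$ holds for $-r_0<r<0$. We integrate over $\Gamma$ and use \eqref{c2} and \eqref{Q} to obtain
\begin{equation}\label{near}
\int_{\{|r|<r_0\}}|\bar\rho|\le C\big(\|h\|_{L^1(\Gamma)}+Q+r_0\cR\big).
\end{equation}

\noindent\textbf{Step 3: The estimate of $h$.} Let $\varphi\in C^\infty(\Gamma)$ with $|\varphi|\le1$, and solve $\Delta_\Gamma g-g=\varphi$. Elliptic $L^p$-estimates give $\|g\|_*\le C$. With $G=\cH g$, \eqref{commest} shows that $\cH\varphi=\Delta'G-G+\mathcal O(|r|^\alpha)$ for $|r|<r_0$. We integrate by parts on the level sets of $r$, on which $c$ is constant:
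\begin{align*}
\int_{\{|r|<r_0\}}\bar\rho\,\cH\varphi&=-\int_{\{|r|<r_0\}}\big(\nabla'\psi^\e\cdot\nabla'G+\bar\rho\,G\big)+\mathcal O(r_0^\alpha a),\\
\int_\Gamma h\varphi&=-\int_{-r_0}^{r_0}\!\int_\Gamma\big(\nabla_y\psi^\e\cdot\nabla_\Gamma g+\bar\rho\,g\big)\,dy\,dr.
\end{align*}
The metric of the level set at distance $r$ differs from that of $\Gamma$ by $\mathcal O(|r|)$. By \eqref{Gg} and \eqref{c2}, the two integrals on the right-hand sides therefore differ by at most
\[
C\int_{\{|r|<r_0\}}|r|^\alpha\big(|\nabla'\psi^\e|+|\bar\rho|\big)\le Cr_0^{1/4}(a+\cR).
\]
Since $|\cH\varphi|\le1$, taking the supremum over $\varphi$ gives
\[
\|h\|_{L^1(\Gamma)}\le M+\|\rho-\bar\rho\|_1+\int_{\{|r|\ge r_0\}}|\bar\rho|+Cr_0^{1/4}(a+\cR).
\]
Together with \eqref{Q}, \eqref{far} and \eqref{near} this yields
\[
a\le C\Big(M+\e+\sqrt{\e\cR}+\big(r_0^{1/4}+r_0^{-1}a^{1/d}\big)(a+\cR)\Big).
\]
We choose first $r_0$ and then $a_\theta$ small, and apply Young's inequality to $\sqrt{\e\cR}$.
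\end{proof}

\section{Evolution of the Difference of Diffuse and Sharp Solutions}\label{secevo}

We measure the initial error by
\begin{equation}\label{delta}
\delta=\e+\|c_0^\e-c(0)\|_{L^1(\Omega)}+\big(E_0^\e-E(0)\big)_+.
\end{equation}
In this section $\tau\in(0,T]$ is such that $a+\e\le a_0$ on $[0,\tau]$. Subtracting the identities \eqref{cons} for the two solutions gives
\begin{equation}\label{diff}
\Big[\int_\Omega\rho\phi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\rho\,\partial_t\phi-m(c)\nabla w\cdot\nabla\phi-J\cdot\nabla\phi,
\end{equation}
where $J=(m(c^\e)-m(c))\nabla\mu^\e$. By (A2) and \eqref{c3},
\begin{equation}\label{J}
\|J\|_1\le C\big(D+D^{1/2}\|\nabla w\|_2\big).
\end{equation}

\begin{proposition}\label{energy}
We have
\[
\cR(\tau)+\int_0^\tau\|\nabla w\|_2^2\,dt\le C\Big(\delta+a(\tau)+\int_0^\tau D\,dt\Big).
\]
\end{proposition}

\begin{proof}
We expand
\begin{align*}
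m(c^\e)|\nabla\mu^\e|^2-m(c)|\nabla\mu|^2={}&m(c^\e)|\nabla w|^2+2m(c)\nabla\mu\cdot\nabla w\\
&+\big(m(c^\e)-m(c)\big)\nabla\mu\cdot(2\nabla w+\nabla\mu).
\end{align*}
By \eqref{green} and \eqref{HS2}, the integral of the second term is $4\int_\Gamma wV$. By \eqref{GTlin} with the smooth function $g=V$, it is $\mathcal O(D+D^{1/2}\|\nabla w\|_2)$. The last term is estimated as in \eqref{J}. Hence the integral of the left-hand side is at least $\frac\lambda2\|\nabla w\|_2^2-CD$. We subtract the time integral of \eqref{sharpE} from \eqref{enin} and get
\[
E^\e(\tau)-E(\tau)+\frac\lambda2\int_0^\tau\|\nabla w\|_2^2\,dt\le\delta+C\int_0^\tau D\,dt.
\]
The claim follows from \eqref{Ediff}.
\end{proof}

\begin{proposition}\label{dual}
For every $\theta\in(0,1)$,
\[
M(\tau)\le C\delta+\theta\int_0^\tau\|\nabla w\|_2^2\,dt+\frac C\theta\int_0^\tau(\tau-t)^{-11/12}D(t)\,dt.
\]
\end{proposition}

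\begin{proof}
Let $\varphi$, $\phi$ and $g$ be as in Lemma~\ref{test}. By \eqref{diff} and \eqref{green},
\begin{align*}
\int_\Omega\rho(\tau)\cH\varphi={}&\int_\Omega\rho(0)\phi(0)+\int_0^\tau\!\!\int_\Omega\rho\big(\partial_t\phi+\tfrac\sigma2\cH\Delta_\Gamma g\big)-J\cdot\nabla\phi\\
&-\int_0^\tau\Big(\int_\Gamma wg+\frac\sigma2\int_\Omega\rho\,\cH\Delta_\Gamma g\Big).
\end{align*}
By \eqref{test1}, \eqref{test2}, \eqref{J} and \eqref{GTlin}, the right-hand side is at most
\[
C\delta+C\int_0^\tau(\tau-t)^{-11/12}D+(\tau-t)^{-5/12}D^{1/2}\|\nabla w\|_2\,dt.
\]
Since $2\cdot\frac5{12}<\frac{11}{12}$, Young's inequality completes the proof.
\end{proof}

\section{Main Result}\label{secmain}

\begin{theorem}\label{main}
Let $d\ge2$, assume (A1)--(A3), and let $(\Gamma,\mu,\bu)$ be a smooth solution of \eqref{HS1}--\eqref{HS5} on $[0,T]$. Then there are $\delta_0>0$ and $C$ with the following property. If $\e>0$ and $(c^\e,\mu^\e,\bu^\e)$ is any admissible solution whose initial error \eqref{delta} satisfies $\delta\le\delta_0$, then
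\begin{multline}\label{mainest}
\sup_{0\le t\le T}\Big(\|c^\e-c\|_{L^1}+\|c^\e-c\|_{L^2}^2+\|\bu^\e-\bu\|_{H^1}^2+|E^\e-E|\Big)\\
+\int_0^T\|\mu^\e-\mu\|_{H^1}^2\,dt\le C\delta.
\end{multline}
Moreover, for $1\le p<\frac d{d-1}$ and $\chi\in C^\infty(\overline{\Omega_T})$,
\begin{equation}\label{first}
\sup_{0\le t\le T}\|\bu^\e-\bu\|_{L^p}\le C_p\delta,\qquad\Big|\int_{\Omega_T}(\mu^\e-\mu)\chi\Big|\le C_\chi\delta.
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta_0\le1$ and $\theta\in(0,1)$, and set $a_*=\min(a_0,a_\theta)$. Suppose that $a+\e\le a_*$ on $[0,T']$. For $\tau\le T'$ put
\[
\mathcal I(\tau)=\delta+\int_0^\tau(\tau-t)^{-11/12}D(t)\,dt.
\]
Propositions~\ref{L1} and \ref{dual}, followed by Proposition~\ref{energy}, give
\[
a(\tau)\le C\theta\Big(a(\tau)+\cR(\tau)+\int_0^\tau\|\nabla w\|_2^2\,dt\Big)+C_\theta\mathcal I(\tau)\le C_1\theta\,a(\tau)+C'_\theta\mathcal I(\tau),
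\]
where $C_1$ does not depend on $\theta$. We fix $\theta$ with $C_1\theta\le\frac12$. Then $a(\tau)\le C\mathcal I(\tau)$, and Proposition~\ref{energy} yields $D(\tau)\le C_2\mathcal I(\tau)$. Choose $L$ such that $C_2\int_0^\infty s^{-11/12}e^{-Ls}\,ds\le\frac12$. Since $D$ is bounded, it follows that
\[
\sup_{0\le\tau\le T'}e^{-L\tau}D(\tau)\le2C_2\delta.
\]
Let $\delta_0$ be so small that $(1+2C_2e^{LT})\delta_0<a_*$. The function $a$ is continuous and $a(0)+\e\le\delta$. Hence $a+\e$ never reaches $a_*$, and $D\le C\delta$ on $[0,T]$. Now \eqref{mainest} follows from \eqref{c3}, Lemma~\ref{elast} and Propositions~\ref{GT} and \ref{energy}.

To prove \eqref{first} we may assume $p>1$. The dual exponent $p'$ is larger than $d$. By means of the Newtonian potential, every $\zeta\in L^{p'}(\Omega)^d$ can be written as $\Div H$ with $\|H\|_{C^{0,1-d/p'}}\le C_p\|\zeta\|_{p'}$. Hence \eqref{el}, applied to $\Phi=A_{ij}$, gives
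\[
\Big|\int_\Omega\bv\cdot\zeta\Big|=\Big|\int_\Omega H:\nabla\bv\Big|\le C_p\|\zeta\|_{p'}\delta .
\]
Finally, let $\phi$ solve $-m(c)\Delta\phi=\chi$ in $\Omega^\pm(t)$ with $\phi=0$ on $\Gamma(t)$ and $\partial_n\phi=0$ on $\partial\Omega$. It is continuous and piecewise smooth in $(x,t)$, and
\[
\int_\Omega w\chi=\int_\Omega m(c)\nabla w\cdot\nabla\phi+\int_\Gamma w\,[m(c)\partial_\nu\phi].
\]
By \eqref{diff}, \eqref{J}, \eqref{GTlin} and \eqref{mainest}, the time integrals of both terms are at most $C_\chi\delta$ in absolute value.
\end{proof}

\begin{remark}\label{prepared}
Let $\theta_0'=\beta(\theta_0)$ with $\theta_0(0)=0$, and take $c_0^\e=\theta_0(r(\cdot,0)/\e)$. By (A1), $1-|\theta_0|$ and $\theta_0'$ decay exponentially. Hence $\|c_0^\e-c(0)\|_1=\mathcal O(\e)$ and $\int_\Omega e^\e=2\sigma|\Gamma(0)|+\mathcal O(\e)$ at $t=0$. Using $\bu(0)$ as a competitor for the elastic energy gives $E^\e(0)\le E(0)+C\e$. Thus $\delta\le C\e$ if $E_0^\e=E^\e(0)$. This remains true if a droplet of radius $\e$ is inserted away from $\Gamma(0)$. The hypotheses of the theorem therefore do not imply uniform convergence of $c^\e$ away from the interface.
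\end{remark}

\begin{remark}
The theorem does not rely on \cite{AS}. The last step of the proof in the arXiv version of that paper uses $[\cS]=0$, which is stronger than $[\cS\nu]=0$ and fails in general. For constant $\cC$ and $\cE^\star(c)=c\,\Id$, for instance, $[\cS]=\cC([\partial_\nu\bu]\otimes\nu-2\,\Id)\ne0$. No such property is needed here.
\end{remark}

The limit problem becomes singular when a particle shrinks to a point. If the remaining interface is smooth at that time, convergence continues.

\begin{corollary}\label{beyond}
Let $0=T_0<T_1<\dots<T_n<T$. Suppose that $(\Gamma,\mu,\bu)$ is a smooth solution on $[T_n,T]$, and on $[T_{j-1},T']$ for all $T'<T_j$ and $1\le j\le n$. Suppose also that $c(t)\to c(T_j)$ in $L^1$ and $|\Gamma(t)|\to|\Gamma(T_j)|$ as $t\nearrow T_j$. Then every family of admissible solutions with
\[
c_0^\e\to c(0)\text{ in }L^1(\Omega),\qquad\limsup_{\e\to0}E_0^\e\le E(0)
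\]
satisfies $c^\e\to c$ in $C([0,T];L^2)$, $\bu^\e\to\bu$ in $C([0,T];H^1)$ and $\nabla\mu^\e\to\nabla\mu$ in $L^2(\Omega_T)$.
\end{corollary}

\begin{proof}
By \eqref{cons} and \eqref{enin}, $\|c^\e(t)-c^\e(t')\|_{(H^1)'}\le C|t-t'|^{1/2}$. The functions $\psi^\e(t)$ are bounded in $BV\cap L^\infty$, so they lie in a compact subset of $L^2$. Furthermore $\|c^\e-\psi^\e\|_2\le C\sqrt\e$. It follows that
\[
\lim_{h\to0}\ \limsup_{\e\to0}\ \sup_{|t-t'|\le h}\|c^\e(t)-c^\e(t')\|_2=0.
\]
Theorem~\ref{main} applies on $[0,T']$ for every $T'<T_1$. Hence $c^\e\to c$ in $C([0,T_1];L^2)$. The displacement and the elastic energy depend continuously on the concentration in $L^2$, as in the proof of Proposition~\ref{exist}. Therefore $\bu^\e\to\bu$ in $C([0,T_1];H^1)$, and $E$ is continuous at $T_1$.

On $[T_1,T]$ the solution is admissible with the energy bound
\[
E_1^\e=E_0^\e-\int_0^{T_1}\!\!\int_\Omega m(c^\e)|\nabla\mu^\e|^2.
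\]
By the convergence on $[0,T']$ and \eqref{sharpE}, $\limsup E_1^\e\le E(T')$ for all $T'<T_1$. Thus $\limsup E_1^\e\le E(T_1)$, and Theorem~\ref{main} can be applied again at time $T_1$. In particular $E^\e(T_1)\to E(T_1)$. By \eqref{enin} this implies
\[
\limsup_{\e\to0}\int_{T'}^{T_1}\!\!\int_\Omega m(c^\e)|\nabla\mu^\e|^2\le E(T')-E(T_1),
\]
and the right-hand side tends to zero as $T'\nearrow T_1$. Hence $\nabla\mu^\e\to\nabla\mu$ in $L^2(\Omega\times(0,T_1))$. The claim follows by induction.
\end{proof}

The rates in \eqref{mainest} cannot be improved by any preparation of the initial values, not even in the setting of \cite{AS}. Without elasticity, lower bounds of this kind are given in \cite{Dong}.

\begin{proposition}\label{lower}
In the setting of Theorem~\ref{main}, every admissible solution with $E_0^\e\le E(0)+1$ and sufficiently small $\e$ has the following properties.
\begin{enumerate}
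\item $\|c^\e-c\|_{L^1}\ge\e/C$ at every time.
\item If $W$ is given by \eqref{Wex} with constant $\cC$ and $\cC\cE^\star(c)=cB$ for a matrix $B\ne0$, then $\|\bu^\e-\bu\|_{H^1}^2\ge\e/C$ at every time.
\item If $m=1$ and $V\not\equiv0$, then $\|\nabla(\mu^\e-\mu)\|_{L^2(\Omega_T)}^2\ge\e/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\theta\e$ with a small fixed $\theta>0$, and let $b=(h-|r|)_+$. We have $\|b\|_2\le Ch^{3/2}$, $\|\nabla b\|_2\le Ch^{1/2}$ and $\|\nabla c^\e\|_2\le C\e^{-1/2}$. For a smooth vector field $Y$ on $\overline U$ it follows that
\begin{equation}\label{low}
\int_\Omega\rho\,\Div(bY)=2h\int_\Gamma Y\cdot\nu-\int_\Omega bY\cdot\nabla c^\e\ge h\Big(2\int_\Gamma Y\cdot\nu-C\|Y\|_\infty\theta^{1/2}\Big).
\end{equation}
The choice $Y=N$ gives the first claim.

In the second case $B$ is symmetric, and $\cC\nabla\bv-\rho B$ is divergence free. Testing with $bBN$ gives $\int\rho\Div(bB^2N)\le Ch^{1/2}\|\nabla\bv\|_2$. The normals of $\Gamma$ span $\R^d$, so $\int_\Gamma|B\nu|^2\ge1/C$. Now apply \eqref{low} with $Y=B^2N$.

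In the third case we take $\phi=b\tilde V$ in \eqref{diff}. Since $\partial_tr=-\tilde V$, we have $\partial_t\phi=-\Div(b\tilde V^2N)+\mathcal O(b)$. As $\|\rho\|_2\le C$ and $J=0$, this gives
\[
\int_{\Omega_T}\rho\,\Div(b\tilde V^2N)\le Ch^{3/2}+Ch^{1/2}\|\nabla w\|_{L^2(\Omega_T)}.
\]
By \eqref{low} the left-hand side is at least $h/C$.
\end{proof}

Finally, the condition on the initial energies cannot be replaced by boundedness.

\begin{proposition}\label{counter}
Let $\Omega=B_2(0)$, $F(s)=(1-s^2)^2$, $m=1$ and $W=\frac12|\cE|^2$. Let $c$ be the stationary solution with $\Omega^-=B_1(0)$. Then there are $T>0$ and admissible solutions with bounded $E_0^\e$ such that $c_0^\e\to c$ in $L^1$, but $\liminf_{\e\to0}\|c^\e(T)-c\|_{L^1}>0$.
\end{proposition}

\begin{proof}
We add a thin layer along the wall. Let $\Omega^+(t)=\{R_1(t)<|x|<R_2(t)\}$. By \eqref{HS3}, $\mu=-\sigma(d-1)/R_1$ in the inner ball and $\mu=\sigma(d-1)/R_2$ in the outer shell. Hence \eqref{HS1}--\eqref{HS5} reduces to
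\begin{equation}\label{ode}
R_i'=-\frac{\sigma(d-1)}2\,\frac{R_1^{-1}+R_2^{-1}}{\int_{R_1}^{R_2}s^{1-d}\,ds}\,R_i^{1-d},\qquad i=1,2.
\end{equation}
Take $R_1(0)=1$ and $R_2(0)=2-h$ with $0<h<\frac12$, and let $c_h$ be the corresponding solution. The right-hand side of \eqref{ode} does not involve the wall. So there are $T>0$ and $\theta>0$, independent of $h$, such that $c_h$ is a smooth solution on $[0,T]$ with $R_1(T)\le1-\theta$ and $R_2(T)\ge1$. Thus $\|c_h(T)-c\|_1\ge1/C$, whereas $\|c_h(0)-c\|_1\le Ch$, and the energies of $c_h(0)$ are bounded.

For fixed $h$, Proposition~\ref{exist}, Remark~\ref{prepared} and Theorem~\ref{main} provide admissible solutions which converge to $c_h$, together with their energies. It remains to let $h=h(\e)$ tend to zero sufficiently slowly.
\end{proof}

\begin{remark}
In \eqref{ode} the inner radius reaches zero in finite time, while $R_2^d-R_1^d$ is constant. Continued by the stationary outer sphere, this is a solution to which Corollary~\ref{beyond} applies.
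\end{remark}

\begin{remark}
In Proposition~\ref{counter} the excess of energy tends to $2\sigma|\partial\Omega|$. If the excess is small but does not tend to zero, Theorem~\ref{main} bounds the error by a multiple of it. We do not know whether convergence still holds in that case. We also obtain no rate beyond the singular times in Corollary~\ref{beyond}.
\end{remark}

\end{document}
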